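\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\per}{\operatorname{per}}

\title{A short proof of the counting version of\\ Petersen's $2$-factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petersen showed that regular graphs of positive even degree have $2$-factors, and Lee recently showed that a simple $2r$-regular graph on $n$ vertices has $\left((1+o_r(1))\frac{2r}{e}\right)^n$ of them. We give a short proof of Lee's theorem. It counts Eulerian orientations together with $k$ disjoint directed $2$-factors in two ways, and then takes a $k$-th root. The only external input to the lower bound is van der Waerden's inequality for the permanent.
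\end{abstract}


\section{Introduction}\label{sec:intro}

By a theorem of Petersen~\cite{Petersen}, the edges of a $2r$-regular graph can be partitioned into $2$-factors. Existence theorems of this kind often have counting versions. Two well-known examples are Schrijver's bound for perfect matchings in regular bipartite graphs~\cite{Schrijver-1-factor} and the exponential bound for perfect matchings in bridgeless cubic graphs~\cite{EKKKN}.

For $2$-factors in a $2r$-regular graph on $n$ vertices, the classical permanent inequalities give the lower bound $(r/e)^n$ and the upper bound $\left((1+o_r(1))\frac{2r}{e}\right)^n$. Lee~\cite{Lee} proved that the upper bound is the truth for every such graph. To state his result, let $\calF_2(G)$ denote the set of $2$-factors of $G$. Graphs are simple unless we say otherwise, and $o_r(1)$ denotes a quantity that tends to $0$ as $r\to\infty$, uniformly in $n$ and $G$.

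\begin{theorem}[Lee~\cite{Lee}]\label{thm:main}
Every $2r$-regular graph $G$ on $n$ vertices satisfies
\[
    |\calF_2(G)|=\left((1+o_r(1))\frac{2r}{e}\right)^n .
\]
\end{theorem}

Lee's proof counts pairs consisting of an Eulerian orientation and one directed $2$-factor inside it. To extract a sharp bound from this count, he shows that deleting a $2$-factor divides the number of Eulerian orientations by at least $(2-o_r(1))^n$ \cite[Theorem~3.1]{Lee}. That comparison takes up most of his paper. It needs sharp estimates for $k$-factors of regular and nearly regular digraphs, control of the short cycles in a random $k$-factor, and an upper bound for Eulerian orientations of graphs with few short cycles.

We give a proof of Theorem~\ref{thm:main} in which no such comparison is needed. We keep Lee's framework of directed $2$-factors in Eulerian orientations, as well as his final step of forgetting the directions. The new point is to take many disjoint $2$-factors from the same orientation, which makes crude estimates sufficient. The proof uses no result of~\cite{Lee} as a black box, and it does not reprove the comparison theorem.


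\section{Permanent inequalities}\label{sec:permanents}

The permanent of an $n\times n$ matrix $A$ is $\per(A)=\sum_{\sigma\in S_n}\prod_{i}A_{i,\sigma(i)}$. We quote two standard results.

\begin{theorem}[Br\'egman--Minc inequality~\cite{Bregman,Minc}]\label{thm:BM}
If $A$ is an $n\times n$ matrix with entries in $\{0,1\}$ and positive row sums $d_1,\dots,d_n$, then $\per(A)\le\prod_i(d_i!)^{1/d_i}$.
\end{theorem}

Let $G$ be a $2r$-regular graph on $n$ vertices, with adjacency matrix $A_G$. Directing the cycles of a $2$-factor gives a permutation counted by $\per(A_G)$, and this permutation determines the $2$-factor. Theorem~\ref{thm:BM} and Stirling's formula therefore give the upper bound in Theorem~\ref{thm:main}:
\begin{equation}\label{eq:upper}
    |\calF_2(G)|\le\per(A_G)\le((2r)!)^{\frac{n}{2r}}
    =\left(\left(1+O\left(\frac{\log r}{r}\right)\right)\frac{2r}{e}\right)^n .
\end{equation}

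\begin{theorem}[Egorychev--Falikman theorem~\cite{Egorychev,Falikman}]\label{thm:EF}
If $A$ is a nonnegative $n\times n$ matrix whose row and column sums all equal $s>0$, then $\per(A)\ge s^n\,n!/n^n\ge(s/e)^n$.
\end{theorem}

A digraph is \emph{$s$-regular} if all its in-degrees and out-degrees equal $s$, and a \emph{$1$-factor} of a digraph is a $1$-regular spanning subdigraph. The $1$-factors are counted by the permanent of the adjacency matrix. Hence, by Theorem~\ref{thm:EF}, an $s$-regular digraph on $n$ vertices has at least $(s/e)^n$ of them.

An orientation of a $2r$-regular graph $G$ is \emph{Eulerian} if it is $r$-regular. Let $\calE(G)$ be the set of these orientations. We need a weak form of the lower bound of Lieb and Wu~\cite{Lieb-Wu} and Schrijver~\cite{Schrijver-Euler}. We include the classical pairing proof; see~\cite[Section~2.1]{SVY} for its history.

\begin{lemma}\label{lem:EO}
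Every $2r$-regular graph $G$ on $n$ vertices satisfies $|\calE(G)|\ge\left(\frac{2^r}{2r}\right)^n$.
\end{lemma}

\begin{proof}
At each vertex, split the $2r$ incident edges into pairs. There are $((2r-1)!!)^n$ ways to do so. Following the pairs decomposes $E(G)$ into closed trails. Directing each trail gives an Eulerian orientation in which every pair consists of an incoming and an outgoing edge. A given Eulerian orientation has this property for exactly $(r!)^n$ of the pairings. Thus
\[
    |\calE(G)|^{1/n}\ge\frac{(2r-1)!!}{r!}=\prod_{i=2}^r\frac{2i-1}{i}\ge\prod_{i=2}^r\frac{2(i-1)}{i}=\frac{2^r}{2r}. \qedhere
\]
\end{proof}


\section{Eulerian orientations with many disjoint $2$-factors}\label{sec:key}

A \emph{directed $2$-factor} of $G$ is a $2$-factor in which each cycle has been given one of its two cyclic directions. Let $\calC(G)$ be the set of directed $2$-factors. An orientation of $G$ has no loops and no pair of opposite arcs, so each of its $1$-factors belongs to $\calC(G)$.

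The following theorem is the heart of the proof. Lemma~\ref{lem:EO} falls short of the total number $2^{rn}$ of orientations by a factor of $2r$ per vertex. We pay this factor only once, however many $1$-factors we take from the orientation. As in the tensor power trick, it then disappears when we take a root.

\begin{theorem}\label{thm:key}
For every $2r$-regular graph $G$ on $n$ vertices and every integer $k$ with $1\le k<r$,
\[
    |\calC(G)|\ge\left((2r)^{-1/k}\cdot\frac{2(r-k)}{e}\right)^n .
\]
\end{theorem}

\begin{proof}
Let $T$ be the number of tuples $(D,C_1,\dots,C_k)$ in which $D\in\calE(G)$ and $C_1,\dots,C_k$ are pairwise arc-disjoint $1$-factors of $D$.

First choose $D$, and then choose the $C_i$ one at a time, as in the usual lower bound for Latin squares~\cite[Chapter~17]{vanLint-Wilson}. Deleting the arcs of $C_1,\dots,C_{i-1}$ from $D$ leaves an $(r-i+1)$-regular digraph, so there are at least $((r-k)/e)^n$ choices for $C_i$ by Theorem~\ref{thm:EF}. With Lemma~\ref{lem:EO}, this gives
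\[
    T\ge\left(\frac{2^r}{2r}\right)^n\left(\frac{r-k}{e}\right)^{kn}.
\]

Now choose $(C_1,\dots,C_k)$ first, in at most $|\calC(G)|^k$ ways. These factors prescribe the directions of $kn$ distinct edges of $G$, and each of the other $(r-k)n$ edges has two possible directions. Hence
\[
    T\le|\calC(G)|^k\,2^{(r-k)n}.
\]
The theorem follows by comparing the two bounds and taking $k$-th roots.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

A $2$-factor with $c$ cycles can be directed in $2^c$ ways, so it remains to check that few directed $2$-factors have many cycles. The encoding below is the one in~\cite[Lemma~4.1]{Lee}. For earlier estimates of this type, see~\cite{CDGHMM,FKS,Vishnoi}.

\begin{lemma}\label{lem:cycles}
Let $G$ be a $2r$-regular graph on $n$ vertices and let $t\ge0$. At most $2^n(2r)^{n-t}$ members of $\calC(G)$ have $t$ or more cycles.
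\end{lemma}

\begin{proof}
Given such a member $C$, form a set $R$ by picking one vertex from each cycle. Deleting the arcs that leave the vertices of $R$ turns each cycle into a directed path, and closing up these paths recovers $C$. So $C$ is determined by $R$ and by the out-neighbours of the vertices outside $R$. There are at most $2^n$ choices for $R$, and then at most $(2r)^{n-|R|}\le(2r)^{n-t}$ choices for the out-neighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is~\eqref{eq:upper}. For the lower bound, Theorem~\ref{thm:key} with $k=\lfloor\sqrt r\rfloor$ gives
\begin{equation}\label{eq:directed}
    |\calC(G)|\ge\left((1-o_r(1))\frac{2r}{e}\right)^n .
\end{equation}
In particular, $|\calC(G)|\ge(r/2)^n$ when $r$ is large.

Put $\gamma=4/\log_2(2r)$, so that $(2r)^\gamma=16$. By Lemma~\ref{lem:cycles}, at most $2^n(2r/16)^n=(r/4)^n$ members of $\calC(G)$ have $\gamma n$ or more cycles. So at least half of the members have fewer than $\gamma n$ cycles, and at most $2^{\gamma n}$ of these come from any one $2$-factor. Therefore
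\[
    |\calF_2(G)|\ge 2^{-\gamma n-1}\,|\calC(G)|=\left(2^{-\gamma-1/n}\right)^n|\calC(G)| .
\]
Since $n>2r$, we have $2^{-\gamma-1/n}=1-o_r(1)$, and~\eqref{eq:directed} gives the lower bound.
\end{proof}


\section{Concluding remarks}\label{sec:concluding}

The proof of Theorem~\ref{thm:main} is now complete, and we close with two by-products. First, the argument above gives the explicit error term $O(1/\log r)$. Using Theorem~\ref{thm:BM} in Lemma~\ref{lem:cycles} improves this.

\begin{proposition}\label{prop:error}
The term $o_r(1)$ in Theorem~\ref{thm:main} is $O\bigl(\sqrt{(\log r)/r}\bigr)$.
\end{proposition}

\begin{proof}
Let $b=((2r)!)^{1/(2r)}$, and let $c(C)$ be the number of cycles of $C\in\calC(G)$. As in Lemma~\ref{lem:cycles}, a member with $j$ cycles is determined by the $j$-set $R$, the $j$-set $S$ of out-neighbours of $R$, and a bijection $V(G)\setminus R\to V(G)\setminus S$ along edges of $G$. Since $(d!)^{1/d}$ increases with $d$, Theorem~\ref{thm:BM} allows at most $b^{n-j}$ such bijections. Hence
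\[
    \sum_{C\in\calC(G)}2^{c(C)}\le\sum_{j=0}^n\binom nj^2 2^j b^{n-j}\le b^n\left(1+\sqrt{2/b}\right)^{2n}.
\]
We also have $\sum_{C}2^{-c(C)}=|\calF_2(G)|$, so the Cauchy--Schwarz inequality gives
\[
    |\calF_2(G)|\ge|\calC(G)|^2\,b^{-n}\left(1+\sqrt{2/b}\right)^{-2n}.
\]
Now apply Theorem~\ref{thm:key} with $k=\lceil\sqrt{r\log r}\,\rceil$, and use~\eqref{eq:upper} both to estimate $b$ and for the upper bound.
\end{proof}

Second, Lee conjectured that the lower bound of Theorem~\ref{thm:main} extends to multigraphs~\cite[Conjecture~5.2]{Lee}, and noted that his use of the Br\'egman--Minc inequality is an obstacle. Our proof of that bound does not use this inequality, and it applies to loopless multigraphs whose edge multiplicities are at most $\mu=o(r)$. Indeed, regard parallel edges as distinct, and two parallel edges as a cycle with two directions. Lemma~\ref{lem:EO} and Theorem~\ref{thm:key} then hold with the same proofs. In Lemma~\ref{lem:cycles} we record outgoing arcs instead of out-neighbours, and each path can be closed in at most $\mu$ ways, so the bound becomes $2^n(2r)^n(\mu/(2r))^t$. The last step goes through with $\gamma=4/\log_2(2r/\mu)$, because $n>2r/\mu\to\infty$. We do not settle the conjecture for multiplicities of order $r$.

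\subsection*{Statement of AI use}
The argument and the text of this paper were produced by an AI model.

\end{document}
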